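\documentclass[12pt,journal,onecolumn]{IEEEtran}
\makeatletter
\let\proof\@undefined
\let\endproof\@undefined
\makeatother
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\defeq}{\triangleq}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\y}{\bm{y}}
\newcommand{\val}{\operatorname{val}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{When Can a Stopping Time Be Tracked\\ in Polynomial Time?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stopping time $S\leq\kappa$ of a process $\{X_i\}$ is to be tracked from correlated observations $\{Y_i\}$. Niesen and Tchamkerten compute the optimal tradeoff between reaction delay and false-alarm probability in time exponential in $\kappa$. They obtain polynomial time for i.i.d.\ pairs and permutation invariant $S$, provided that all the optimal rules are permutation invariant too. We remove this proviso and weaken i.i.d.\ to exchangeable. We also find the exact maximum number of break-points of the tradeoff curve, both in this case and in general.

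We then show that neither remaining hypothesis can be dropped. For non-randomized finite-state stopping times, computing one point of the curve is PSPACE-complete for every i.i.d.\ source, unless $X$ is independent of $Y$ or is a function of $Y$. For first-entrance times of the composition of $X^n$ into a region, the problem is polynomial for upward closed regions and PSPACE-complete for general regions. For Markov pairs it is PSPACE-complete even if $S$ is the first occurrence of a given symbol.
\end{abstract}

\begin{IEEEkeywords}
Algorithm, computational complexity, optimal stopping, quickest detection, sequential analysis
\end{IEEEkeywords}

\section{Problem Statement}
\label{sec:intro}

Let $\{(X_i,Y_i)\}_{i\geq1}$ be a process over finite alphabets $\mc X$ and $\mc Y$, and let $S$ be a stopping time (s.t.) with respect to the $X_i$'s, bounded by an integer $\kappa\geq2$. An observer knows the law of the process and the rule $S$, but sees only the $Y_i$'s. The tracking stopping time (TST) problem of Niesen and Tchamkerten~\cite{NT} asks for the curve
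\begin{equation*}
 d(\alpha)\defeq\min\big\{\E(T-S)^+:\ \Pp(T<S)\leq\alpha,\ T\leq\kappa\big\}
\end{equation*}
and for the minimizers, where $T$ ranges over the s.t.'s with respect to the $Y_i$'s.\footnote{Stopping times take values in the positive integers. A randomized s.t.\ uses private randomness, independent of everything else. In complexity statements the alphabets are fixed, and probabilities are rational numbers written in binary.} Throughout, $q\defeq|\mc Y|\geq2$.

The \emph{composition} of a sequence is the vector counting the occurrences of each symbol. The s.t.\ $S$ is \emph{permutation invariant} if $\Pp(S\leq n|X^n=x^n)$ depends only on the composition of $x^n$.

\begin{example}{\bf First-Entrance Times}
\label{eg:entrance}

Fix a region, that is, a set of compositions, containing all those of length $\kappa$. Let $S$ be the first time the composition of $X^n$ lies in the region. Level crossings of the random walk $X_1+\dots+X_n$, truncated at $\kappa$, are of this kind. If the region is upward closed, so that it cannot be left once entered, then $S$ is permutation invariant. Conversely, every non-randomized permutation invariant s.t.\ arises from an upward closed region. A walk with nonnegative steps gives such a region, whereas a walk with steps of both signs in general does not.
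\end{example}

The algorithm of~\cite{NT}, based on the tree pruning of~\cite{BFOS}, finds the whole curve in time $\exp(O(\kappa))$. By \cite[Corollary~10]{NT} (see also \cite{NTW}), it runs in polynomial time if the pairs are i.i.d., $S$ is permutation invariant, and every optimal s.t.\ produced along the way is permutation invariant. The third condition concerns the solution rather than the data, and explicit conditions are left open in \cite[Section~VI]{NT}. Later work on the TST problem~\cite{BT1,BT2} treats Gaussian random walks, mostly in asymptotic regimes. We prove the following.

\begin{itemize}
\item The third condition is unnecessary, and the pairs need only be exchangeable (Theorem~\ref{thm:perm}).
\item In that case $d$ has at most $\binom{\kappa+q-1}{q}$ break-points. In general it has at most $1+q+\dots+q^{\kappa-1}$, and they can be found with $O(\kappa q^\kappa)$ operations. Both counts are attained (Theorems~\ref{thm:general}--\ref{thm:sharp}). The exit time of a simple random walk observed through erasures already gives exponentially many (Theorem~\ref{thm:walk}).
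\item For non-randomized finite-state $S$, every i.i.d.\ source is either trivial or makes a single value of $d$ PSPACE-complete (Theorem~\ref{thm:dichotomy}).
\item A single value is also PSPACE-complete for the first-entrance times of Example~\ref{eg:entrance} (Theorem~\ref{thm:entrance}), and for permutation invariant $S$ with Markov pairs (Corollary~\ref{cor:markov}).
\end{itemize}

The algorithmic tools are classical. The index of Section~\ref{sec:alg} is of Gittins type~\cite{W,BF}, and such indices are computable in time polynomial in the number of states~\cite{NM}; for bottom-up pruning of trees see~\cite{Sc}. What makes them apply here is that the increments of the cost are symmetric in the observations even when the optimal rules are not.

As for lower bounds, PSPACE-hardness is known for partially observed Markov decision processes~\cite{PT}, and \#P-hardness for path-dependent options~\cite{CJS}. The closest result we know is the PSPACE-hardness of pricing options with many layers of compounding~\cite{BP}. In the TST problem the observer cannot influence the process and acts only once, and in our theorems the source is fixed and the hidden memory may be bounded. Approximation schemes for optimal stopping~\cite{CG,AAIKS} address a different question, since we are concerned with exact values.

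Section~\ref{sec:opt} rewrites the cost, and Section~\ref{sec:alg} gives the general algorithm. Section~\ref{sec:perm} treats permutation invariance and counts break-points. Section~\ref{sec:hard} contains the hardness results, with two proofs placed in the appendices.

\section{The Optimization Problem}
\label{sec:opt}

For $\lambda\geq0$ let $J_\lambda(T)\defeq\E(T-S)^++\lambda\Pp(T<S)$. Every s.t.\ is a mixture of finitely many non-randomized ones. Hence $d$ is convex, nonincreasing, and piecewise linear, and \cite[Section~II]{NT}
\begin{equation}
\label{eq:dual}
 \min_{\alpha}\{d(\alpha)+\lambda\alpha\}=\min_TJ_\lambda(T),\qquad
 d(\alpha)=\max_{\lambda\geq0}\Big\{\min_TJ_\lambda(T)-\lambda\alpha\Big\}.
\end{equation}
Put $d(\alpha)=0$ for $\alpha\geq1$. The \emph{break-points} of $d$ are the vertices of the set $\{(\alpha,t):\alpha\geq0,\ t\geq d(\alpha)\}$. They correspond one-to-one to the linear pieces of $\lambda\mapsto\min_TJ_\lambda(T)$ on $(0,\infty)$. Between two consecutive break-points, an optimal s.t.\ is obtained by mixing the two s.t.'s that achieve them.

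We have $(T-S)^+=\sum_{n=1}^{T-1}\ind\{S\leq n\}$ and $\ind\{T<S\}=\ind\{S>1\}-\sum_{n=1}^{T-1}\ind\{S=n+1\}$. Since $\{T>n\}$ is determined by $Y^n$ and private randomness,
\begin{equation}
\label{eq:reward}
 J_\lambda(T)=\lambda\Pp(S>1)-\E\sum_{n=1}^{T-1}r_n,\qquad
 r_n\defeq\lambda\Pp(S=n+1|Y^n)-\Pp(S\leq n|Y^n).
\end{equation}
Thus the observer collects the reward $r_n$ each time he decides to continue.

\section{An Algorithm for Computing $d(\alpha)$}
\label{sec:alg}

For $\y\in\mc Y^n$ write $|\y|=n$, and define
\begin{align*}
 c(\y)&\defeq\Pp(Y^n=\y,\ S\leq n),\\
 h(\y)&\defeq\Pp(Y^n=\y,\ S=n+1)=\sum_{\gamma\in\mc Y}c(\y\gamma)-c(\y).
\end{align*}
Let $C_{\y}\equiv0$ if $|\y|=\kappa$, and for $1\leq|\y|<\kappa$ let
\begin{equation}
\label{eq:rec}
 C_{\y}(\lambda)\defeq\lambda h(\y)-c(\y)+\sum_{\gamma\in\mc Y}C_{\y\gamma}(\lambda)^+,
 \qquad V(\lambda)\defeq\sum_{\gamma\in\mc Y}C_\gamma(\lambda)^+.
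\end{equation}
This is backward induction for \eqref{eq:reward}: $C_{\y}(\lambda)$ is $\Pp(Y^n=\y)$ times the largest expected reward available by continuing at $\y$. Therefore
\begin{equation*}
 \min_TJ_\lambda(T)=\lambda\Pp(S>1)-V(\lambda).
\end{equation*}

Each $C_{\y}$ is convex, nondecreasing, and piecewise linear on $[0,\infty)$, with $C_{\y}(0)\leq0$. Define the \emph{index}
\begin{equation*}
 g(\y)\defeq\sup\{\lambda\geq0:C_{\y}(\lambda)\leq0\}\in[0,\infty].
\end{equation*}
Since $C_{\y}(\lambda)\leq0$ exactly when $\lambda\leq g(\y)$, the s.t.
\begin{equation*}
 T_\lambda\defeq\min\{n\geq1:g(Y^n)\geq\lambda\}
\end{equation*}
minimizes $J_\lambda$. One table of indices thus describes the optimal s.t.'s for all break-points.

Call $\y$ a \emph{record} if $0<g(\y)<\infty$ and $g(\y')<g(\y)$ for every nonempty proper prefix $\y'$ of $\y$. A \emph{knot} of a piecewise linear function is a point of $(0,\infty)$ where its slope changes.

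\begin{lemma}
\label{lem:record}
The knots of $V$ are exactly the indices of the records. The number of break-points of $d$ is one more than the number of distinct such indices.
\end{lemma}
\begin{proof}
The function $C_{\y}^+$ vanishes on $[0,g(\y)]$, and is positive and equal to $C_{\y}$ beyond $g(\y)$. Its knots are therefore the knots of $C_{\y}$ that exceed $g(\y)$, together with $g(\y)$ itself if $0<g(\y)<\infty$. The knots of a sum of convex functions are those of the summands. The first claim follows from \eqref{eq:rec} by backward induction, and the second from the correspondence between break-points and linear pieces.
\end{proof}

The algorithm stores each $C_{\y}^+$ as a sorted list of linear pieces. In order of decreasing $|\y|$, it merges the lists of the $q$ functions $C_{\y\gamma}^+$, adds $\lambda h(\y)-c(\y)$, locates $g(\y)$, and replaces the part to the left of $g(\y)$ by zero. At the end, each piece $\lambda H-D$ of $V$ gives the break-point $(\Pp(S>1)-H,\,D)$, achieved by $T_\lambda$ for any $\lambda$ interior to that piece.

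Every linear piece that occurs has the form $\lambda\sum_{\y\in I}h(\y)-\sum_{\y\in I}c(\y)$ for some set $I$ of sequences. So if $\Theta$ is a common denominator of the $c(\y)$'s, then
\begin{equation}
\label{eq:bits}
 \text{all coefficients and knots are ratios of integers of absolute value at most }\kappa\Theta.
\end{equation}

\begin{theorem}
\label{thm:general}
The curve $d$ has at most $1+q+\dots+q^{\kappa-1}$ break-points. Given $c$, the break-points and the indices can be computed with $O(\kappa q^\kappa)$ arithmetic operations and comparisons.
\end{theorem}
\begin{proof}
Records have length between $1$ and $\kappa-1$, which gives the count. Each of the $q^n$ lists of level $n$ has length $O(q^{\kappa-n})$ and is built in time linear in that bound.
\end{proof}

\section{Permutation Invariant Stopping Times}
\label{sec:perm}

The pairs are \emph{exchangeable} if $\Pp(X^n=x^n,Y^n=y^n)$ depends only on the joint composition of $(x^n,y^n)$, for every $n\leq\kappa$. This covers i.i.d.\ pairs, their mixtures, and sampling without replacement. The input lists these probabilities, and the values $\Pp(S\leq n|X^n=x^n)$, once per composition.

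\begin{theorem}
\label{thm:perm}
Let the pairs be exchangeable and let $S$ be permutation invariant. Then $d$ has at most
\begin{equation*}
 N\defeq\binom{\kappa+q-1}{q}
\end{equation*}
break-points. The break-points and optimal s.t.'s achieving them can be computed in polynomial time, with $O(\kappa^{q|\mc X|}+\kappa^{2q})$ operations on numbers of polynomial length.
\end{theorem}
\begin{proof}
We have
\begin{equation*}
 c(y^n)=\sum_{x^n}\Pp(X^n=x^n,Y^n=y^n)\,\Pp(S\leq n|X^n=x^n).
\end{equation*}
Each term is unchanged when the same permutation is applied to $x^n$ and $y^n$. Hence $c(\y)$ depends only on the composition of $\y$. Grouping the terms by joint composition, with multinomial coefficients as multiplicities, gives all values of $c$ in $O(\kappa^{q|\mc X|})$ operations.

The composition of $\y\gamma$ is determined by that of $\y$ and by $\gamma$. So $h(\y)$, and by induction $C_{\y}$ and $g(\y)$, also depend only on the composition of $\y$. There are $N-1$ compositions with length between $1$ and $\kappa-1$, and Lemma~\ref{lem:record} gives the count. Run the algorithm with one list per composition. Every knot is an index, so each list has length $O(N)$, and the total cost is $O(N^2)=O(\kappa^{2q})$. The lengths of the numbers are controlled by \eqref{eq:bits}.
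\end{proof}

The optimal $T_\lambda$ is a first-entrance time of the composition of $Y^n$, but its region need not be upward closed. The third hypothesis of \cite[Corollary~10]{NT} can fail even in very small cases.

\begin{example}
Let the pairs be i.i.d.\ and binary, with $Y_i$ uniform, $\Pp(X_i=1|Y_i=0)=0$, and $\Pp(X_i=1|Y_i=1)=1/2$. Let $S=\min\{3,\inf\{i:X_i=1\}\}$. Then $g(0)=g(00)=0$, $g(01)=g(10)=1$, and $g(11)=3$. For $1\leq\lambda\leq3$ we get $2C_1(\lambda)=3\lambda/8-3/4$, so $g(1)=2$. For $1<\lambda<2$ the unique optimal s.t.\ has stopped by time $2$ on the observations $10$, but not on $01$.
\end{example}

\subsection{The Number of Break-Points}

The counts in Theorems~\ref{thm:general} and~\ref{thm:perm} are exact. In particular, the degree of the polynomial must grow with $q$, and independence cannot replace exchangeability.

\begin{theorem}
\label{thm:sharp}
Let $\mc X=\{0,1\}$ and $S=\min\{\kappa,\inf\{i:X_i=1\}\}$. For all $q,\kappa\geq2$ there are
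\begin{enumerate}
\item i.i.d.\ pairs for which $d$ has exactly $\binom{\kappa+q-1}{q}$ break-points;
\item independent pairs for which $d$ has exactly $1+q+\dots+q^{\kappa-1}$ break-points.
\end{enumerate}
\end{theorem}
\begin{proof}
Let each $Y_i$ have full support, and let $\Pp(X_i=0|Y_i=\gamma)=1/\pi_{i,\gamma}$, where the $\pi_{i,\gamma}$ are primes. In case 1) use the same $q$ distinct primes for every $i$. In case 2) take them all distinct. Put $m(y^n)=\prod_{i\leq n}\pi_{i,y_i}$, $p_i=\Pp(X_i=1)\geq1/2$ for $i<\kappa$, and $p_\kappa=1$. For $n<\kappa$ we have $\Pp(S>n|Y^n=y^n)=1/m(y^n)$, so
\begin{equation*}
 \frac{c(y^n)}{h(y^n)}=\frac{m(y^n)-1}{p_{n+1}}.
\end{equation*}
Appending a symbol more than doubles the numerator and at most doubles the denominator. The ratio thus increases strictly along every path. Backward induction in \eqref{eq:rec} gives $g=c/h$, and every sequence of length between $1$ and $\kappa-1$ is a record.

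The integer $m$ distinguishes compositions in case 1) and sequences in case 2). Two sequences with different $m$ have the same index only if some ratio $p_i/p_j$ lies in a certain finite set that does not contain $1$. By varying the law of $Y_i$, we can make $p_i$ any rational number in an open interval. We can therefore avoid all these coincidences, choosing the common value of the $p_i$, $i<\kappa$, in case 1), and choosing them one after another in case 2). Now apply Lemma~\ref{lem:record}.
\end{proof}

Nor can permutation invariance be relaxed to the first-entrance property, even for one fixed natural rule.

\begin{theorem}
\label{thm:walk}
Let the $X_i$'s be i.i.d.\ uniform on $\{-1,+1\}$, observed through an erasure channel with erasure probability $1/2$. Let $S=\min\{\kappa,\inf\{n:|X_1+\dots+X_n|=3\}\}$. For even $\kappa\geq100$, the curve $d$ has at least $2^{\kappa/4-25}$ break-points.
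\end{theorem}
\begin{proof}
Write the observations as $+$, $-$, and $?$. At an odd time $n$, let $(a,b)$ be the conditional probabilities, given $Y^n$, that $S>n$ and the walk is at $-1$ and at $+1$, respectively. An initial $?$ gives $(1,1)/2$. The block $+?$ maps $(a,b)$ to $(a,a+b)/2$, and the block $-?$ maps it to $(a+b,b)/2$.

Let $m=\kappa/2-50$. After the initial $?$ and $m$ such blocks we reach $(a,b)/2^{m+1}$ with positive integers $a,b$. As in the Calkin--Wilf tree~\cite{CW}, the $2^m$ pairs $(a,b)$ are distinct, because the larger coordinate reveals the last block. The set of pairs is symmetric, so $a$ takes at least $2^{m/2}$ values.

Append $48$ blocks $+?$ and then $++$, obtaining a sequence $\y$ of length $\kappa-1$. Let $u_n=\Pp(S>n|Y^n=y^n)$ along this sequence. The $u_n$ are nonincreasing, and
\begin{equation*}
 u\defeq u_{\kappa-1}=\frac{a}{2^{m+49}},\qquad u_{\kappa-2}=\frac{49a+b}{2^{m+49}}\geq49u .
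\end{equation*}
In particular $u<1/2$, and $g(\y)=(1-u)/u>1/(2u)$.

From a prefix $y^n$ with $n\leq\kappa-2$, continue until time $\min\{n+3,\kappa\}$. This adds at most $3$ to the delay. It lowers the conditional false-alarm probability by at least $u_n/8$, since three outward steps make the walk exit. Hence $g(y^n)\leq24/u_n<1/(2u)$, and $\y$ is a record. Different values of $a$ give different indices, so Lemma~\ref{lem:record} applies.
\end{proof}

\section{Finite-State Stopping Times}
\label{sec:hard}

A curve with many break-points might still be easy to evaluate at one point. We therefore consider the \emph{threshold problem}: given $S$ and rational numbers $\alpha$ and $\bar d$, decide whether $d(\alpha)\leq\bar d$.

A \emph{finite-state} s.t.\ is given by a set of states, including an initial state and a stop state, and by a stochastic matrix for each $n\leq\kappa$ and $x\in\mc X$. At time $n$ the state moves according to the matrix for $(n,X_n)$. The s.t.\ is the first time the stop state is reached, and this is forced at time $\kappa$. It is non-randomized if all entries are $0$ or $1$.

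\begin{theorem}
\label{thm:dichotomy}
Let the pairs be i.i.d.\ copies of $(X,Y)$, whose law is fixed. For finite-state s.t.'s the threshold problem is in PSPACE, and the following hold.
\begin{enumerate}
\item If $X$ is independent of $Y$ or is almost surely a function of $Y$, the problem for non-randomized s.t.'s is solvable in polynomial time.
\item In every other case it is PSPACE-complete for non-randomized s.t.'s, even with the number of states bounded by an absolute constant.
\item If $X$ and $Y$ are dependent, it is PSPACE-complete for randomized s.t.'s with nine states. Under the exponential time hypothesis, it cannot then be solved in time $2^{o(\kappa)}$ times a polynomial in the input length.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:entrance}
Let the $X_i$'s be i.i.d.\ uniform on three-bit strings, and let $Y_i$ be the first bit of $X_i$. For first-entrance times, given by a list of the compositions in the region, the threshold problem is PSPACE-complete.
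\end{theorem}

For upward closed regions the same problem is polynomial by Theorem~\ref{thm:perm}. Theorem~\ref{thm:entrance} is proved in Appendix~\ref{app:entrance}.

Both theorems rest on two lemmas. We reduce from deciding the truth of a quantified Boolean formula, which is PSPACE-complete~\cite{SM}. The difficulty is that the observer cannot choose the value of a variable. Instead, chance will propose claims about the formula, and a fee will make it worthwhile to continue only when the claims are correct. As in unambiguous interactive proofs~\cite{RRR}, exactly one proposal is correct in each round.

\begin{lemma}
\label{lem:game}
Let the $Y_i$'s be i.i.d.\ with a fixed law. Let $Z_i=\zeta(Y_i)$ for a fixed rational-valued function $\zeta:\mc Y\to[0,1]$ with $\rho\defeq\Pp(Z_1=0)\Pp(Z_1=1)>0$. From a quantified Boolean formula one can compute in polynomial time an integer $K=2k$, linear in the size of the formula, fees $\phi_1,\dots,\phi_{K-1}\in\{0,\rho,\dots,\rho^k\}$, and a polynomial $F(z_1,\dots,z_K)$ with the following properties.
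\begin{enumerate}
\item With $f_n=-\phi_n$ for $n<K$ and $f_K=F(Z^K)$,
\begin{equation*}
 \max_{1\leq T\leq K+1}\E\sum_{n=1}^{T-1}f_n=
 \begin{cases}\rho^k&\text{if the formula is true,}\\0&\text{otherwise.}\end{cases}
\end{equation*}
\item $F$ has integer coefficients and degree at most two, and is affine in each variable. It is the $(1,4)$ entry of a product $B_1(z_1)\cdots B_K(z_K)$ of $4\times4$ matrices, also computed in polynomial time, where $B_n$ is affine in $z_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the formula be $Q_1\omega_1\cdots Q_\ell\omega_\ell\,\psi(\omega^\ell)$. Let $\val(\omega^i)$ be its truth value once the first $i$ variables are fixed. Let $\circ_i$ be AND if $Q_i=\forall$, and OR if $Q_i=\exists$. Consider the $3\ell$ bits
\begin{equation*}
 a_1^0,a_1^1,\omega_1,\ \dots,\ a_\ell^0,a_\ell^1,\omega_\ell,
\end{equation*}
where $a_i^\omega$ is read as a claim about $\val(\omega^{i-1}\omega)$. Put $v_0=1$ and $v_i=a_i^{\omega_i}$, and consider the conditions
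\begin{equation*}
 (A_i)\quad a_i^0\circ_ia_i^1=v_{i-1}\quad(1\leq i\leq\ell),\qquad\qquad (B)\quad\psi(\omega^\ell)=v_\ell .
\end{equation*}

We first encode these conditions by one equation, in the usual subset-sum manner. A NAND circuit of linear size checks all of them. For each gate, with inputs $u$ and $u'$, introduce two more bits $o$ and $s$ and the equation $u+u'+2o+s-3=0$. It has a unique solution, in which $o$ is the output of the gate. Add an equation saying that the final output minus one is zero. All left-hand sides are integers of absolute value at most $3$. Their sum with weights $1,4,4^2,\dots$ therefore vanishes only if each of them does. This sum is a form
\begin{equation*}
 \Lambda(b)=w_0+\sum_{j=1}^kw_jb_j
\end{equation*}
in $k$ bits, with the $3\ell$ bits above listed first. A setting of those $3\ell$ bits has exactly one completion with $\Lambda=0$ if all the conditions hold, and none otherwise.

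Bits are read from the observations by von Neumann's device~\cite{vN}. Call the pair $(z_{2j-1},z_{2j})$ \emph{valid} if it is $(0,1)$ or $(1,0)$, and then set $b_j=z_{2j}$. Each value of $b_j$ occurs with probability $\rho$. The quantity
\begin{equation*}
 \chi_j=z_{2j-1}z_{2j}+(1-z_{2j-1})(1-z_{2j})
\end{equation*}
is zero for valid pairs and positive otherwise. Fix a positive integer $\mu$ such that $\mu\chi_j\geq1$ for all invalid pairs in the range of $\zeta$. With $\Lambda_j=w_0+\sum_{i\leq j}w_iz_{2i}$, define
\begin{equation*}
 F=1-\Big[w_0^2+\sum_{j=1}^kz_{2j}\big(w_j^2+2w_j\Lambda_{j-1}\big)\Big]-\mu\sum_{j=1}^k\chi_j .
\end{equation*}
The bracket is the mean of $\Lambda^2$ when the bits are independent with means $z_{2j}$. It is thus nonnegative, and equals $\Lambda(b)^2$ when all pairs are valid. Consequently
\begin{equation}
\label{eq:Fplus}
 F(Z^K)^+=\ind\{\text{all pairs are valid and }\Lambda(b)=0\}.
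\end{equation}
To evaluate $F$ from left to right, keep a row vector holding the constant $1$, the last variable read, the current $\Lambda_j$, and the sum of the terms completed so far. Starting from $(1,0,0,0)$, the $n$th update is linear in this vector and affine in $z_n$. This proves 2).

Let $\phi_{6i-2}=\rho^{k-3i+1}$ for $1\leq i\leq\ell$, and let all other fees be zero. The $i$th fee is due after $a_i^0,a_i^1$ are seen and before $\omega_i$ is. Let $W_{K+1}=0$ and $W_n=(f_n+\E[W_{n+1}|Y^n])^+$, with $f_0=0$. The maximum in 1) is $W_0$.

Call a history of length $6i$ \emph{good} if its pairs are valid, $(A_1),\dots,(A_i)$ hold, and $v_i=\val(\omega^i)$. We claim that
\begin{equation}
\label{eq:good}
 W_{6i}=\rho^{k-3i}\,\ind\{\text{the history is good}\}.
\end{equation}
For $i=\ell$ no fee remains, and \eqref{eq:good} follows from \eqref{eq:Fplus} and the uniqueness of the completion.

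Assume \eqref{eq:good} for some $i\geq1$, and consider time $6i-2$. If a pair is invalid or one of $(A_1),\dots,(A_i)$ fails, then $W_{6i-2}=0$. Otherwise, $\E[W_{6i}|Y^{6i-2}]$ equals $\rho^{k-3i+1}$ times the number of correct claims among $a_i^0,a_i^1$. After subtracting the fee, $W_{6i-2}$ is $\rho^{k-3i+1}$ if both claims are correct, and zero if not. Given a history of length $6i-6$ with valid pairs, the two correct claims appear with probability $\rho^2$. They satisfy $(A_i)$ exactly when $v_{i-1}=\val(\omega^{i-1})$. This proves \eqref{eq:good} for $i-1$. The empty history is good exactly when the formula is true, which gives 1).
\end{proof}

The second lemma turns a gap in the Lagrangian into a gap at a known point of the curve.

\begin{lemma}
\label{lem:point}
Let $T_0$ be a constant time and $\alpha_0=\Pp(T_0<S)$. Let $0<\Delta\leq\lambda\alpha_0$ and $\alpha=\alpha_0-\Delta/\lambda$. If some s.t.\ $T\geq T_0$ satisfies $J_\lambda(T)\leq J_\lambda(T_0)-\Delta$, then
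\begin{equation*}
 d(\alpha)+\lambda\alpha\leq J_\lambda(T_0)-\frac{\Delta^2}{\lambda\alpha_0}.
\end{equation*}
\end{lemma}
\begin{proof}
The delay of $T$ is at least that of $T_0$, so $\alpha_T\defeq\Pp(T<S)\leq\alpha$. Use $T$ with probability $w=(\Delta/\lambda)/(\alpha_0-\alpha_T)$, and $T_0$ otherwise. The mixture has false-alarm probability $\alpha$ and Lagrangian at most $J_\lambda(T_0)-w\Delta$. Finally, $w\geq\Delta/(\lambda\alpha_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Each $c(\y)$ is computable in polynomial time by matrix products, and these numbers have a common denominator $\Theta$ of polynomial length. A depth-first evaluation of \eqref{eq:rec} computes $V(\lambda)$ in polynomial space. The maximum in \eqref{eq:dual} is attained at $0$ or at a knot of $V$. By \eqref{eq:bits}, all candidates can be enumerated in polynomial space. This proves membership in PSPACE.

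If $X$ and $Y$ are independent, then $T$ is independent of $S$. So only mixtures of the $\kappa$ constant times matter, and the law of $S$ is found by matrix products. If $X$ is a function of $Y$ and $S$ is non-randomized, then $T=S$ gives $d\equiv0$. This proves 1).

We turn to 3). Choose $x_0$ such that $\Pp(X=x_0|Y)$ is not almost surely constant. Rescale $\ind\{x=x_0\}$ affinely to a function $\xi(x)$ such that $\E[\xi(X)|Y]$ has minimum $0$ and maximum $1$. Apply Lemma~\ref{lem:game} with $Z_i=\E[\xi(X_i)|Y_i]$.

We simulate the matrix product with a random sign, in the spirit of~\cite{Tu}. Let $\beta\geq2$ be an integer that is at least twice the absolute value of every entry of every $B_n(\xi(x))$. The machine holds an index $j_n\in\{1,2,3,4\}$ and a sign $\sigma_n$. Here $j_0=1$, $j_K=4$, and the indices in between are independent and uniform. Starting from $\sigma_0=1$, at time $n\leq K$ the sign is multiplied by a fresh random sign of mean $B_n(\xi(X_n))_{j_{n-1},j_n}/\beta$. The $X_i$'s are conditionally independent given the $Y_i$'s, and each $B_n$ is affine. Hence
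\begin{equation*}
 \E[\sigma_K|Y^K]=\eta F(Z^K),\qquad\eta\defeq4^{1-K}\beta^{-K},\qquad|\eta F(Z^K)|\leq1/2 .
\end{equation*}

Put $\delta=\eta/3$, $G_K=1/3$, and $G_n=(G_{n+1}+\delta\phi_n)/2$ for $1\leq n<K$. Since $G_{n+1}\geq2^{n+1-K}/3\geq\delta$, we have $0<G_1\leq\dots\leq G_K$. Up to time $K$, let the machine stop independently of everything else, so that $\Pp(S\leq n)=G_n$. If it has not stopped by then, let $S=K+1$ when $\sigma_K=1$, and $S=\kappa\defeq K+2$ otherwise. Counting the stop state, this takes nine states.

For $\lambda=1$ the rewards in \eqref{eq:reward} are
\begin{align*}
 r_n&=G_{n+1}-2G_n=\delta f_n\qquad(n<K),\\
 r_K&=\tfrac13(1+\eta F)-\tfrac13=\delta f_K,\\
 r_{K+1}&=\tfrac13(1-\eta F)-\tfrac13(2+\eta F)\leq0 .
\end{align*}
Let $T_0=1$, so that $J_1(T_0)=\alpha_0=1-G_1$. Put $\Delta=\delta\rho^k$ and $\alpha=\alpha_0-\Delta$. By Lemma~\ref{lem:game}, $\min_TJ_1(T)$ is $\alpha_0-\Delta$ if the formula is true, and $\alpha_0$ if it is false. Lemma~\ref{lem:point} and \eqref{eq:dual} give
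\begin{equation}
\label{eq:gap}
\begin{aligned}
 \text{true}\ &\Longrightarrow\ d(\alpha)\leq\Delta-\Delta^2,\\
 \text{false}\ &\Longrightarrow\ d(\alpha+t)\geq\Delta-t\quad\text{for all }t\geq0 .
\end{aligned}
\end{equation}
This proves PSPACE-hardness. A 3-CNF formula with $m$ clauses yields $\kappa=O(m)$, and the exponential time hypothesis rules out deciding its satisfiability in time $2^{o(m)}$~\cite{IPZ}. This completes 3).

Part 2) follows by extracting the machine's coins from the noise; see Appendix~\ref{app:coins}.
\end{proof}

\begin{corollary}
\label{cor:markov}
Let the pairs form a time-inhomogeneous Markov chain, given as input, with $|\mc X|=9$ and $|\mc Y|=2$. Let $S$ be the first occurrence of a given symbol among the $X_i$'s, truncated at $\kappa$. The threshold problem is PSPACE-complete.
\end{corollary}
\begin{proof}
Apply part 3) to a binary source, and take the state of the machine at time $i$ as the new $X_i$. Membership is proved as before.
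\end{proof}

\begin{remark}
For a dependent source with binary $Y$, the base $2$ in Theorem~\ref{thm:general} is optimal even for one point of the curve, if the strong exponential time hypothesis holds. Indeed, here $Z_i\in\{0,1\}$. Given a CNF formula with $K$ variables and $m$ clauses, take zero fees and let $F$ be one minus the number of violated clauses. This $F$ is an entry of a product of $(m+1)\times(m+1)$ matrices, each affine in one variable. The value of the game is $\E F^+$. It is at least $(\min_\gamma\Pp(Y=\gamma))^K$ if the formula is satisfiable, and zero otherwise. The proof of part 3), with $m+1$ indices instead of four, gives a randomized finite-state instance with $\kappa=K+2$. So no algorithm runs in time $(2-\varepsilon)^\kappa$ times a polynomial.
\end{remark}

\section{Remarks}

Exchangeable pairs and a permutation invariant $S$ suffice for polynomial time. Unless P${}={}$PSPACE, no condition on an i.i.d.\ source alone can do so for non-randomized finite-state s.t.'s, apart from the two trivial ones. Nor can permutation invariance of $S$ alone. This makes precise the expectation, voiced in~\cite{NT}, that tractability requires restricting both the process and the stopping time.

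Some questions remain. In Theorem~\ref{thm:perm} the curve can have $\Theta(\kappa^q)$ break-points, while the recursion takes $O(\kappa^{2q})$ operations, and we do not determine the best exponent. The gaps in our reductions are exponentially small, so they say nothing about approximation to inverse polynomial accuracy. Finally, we classify sources and not individual stopping rules. In particular, we do not know whether one point of the curve in Theorem~\ref{thm:walk} is hard to compute.

\appendices

\section{Proof of Theorem~\ref{thm:dichotomy}, Part 2)}
\label{app:coins}

Let $S$, $\kappa$, $d$, $\alpha$, and $\Delta$ be as in \eqref{eq:gap}. The decision to stop at time $n$ does not use $X_n$. We may therefore delay each update of the index and sign by one step. Step $n$ is then a draw from a distribution on nine states, determined by $n$, the current state, and the bit $\ind\{X_{n-1}=x_0\}$.

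\emph{Slowing down time.} Fix integers $\nu$ and $s$, and let $B=\nu s+1$. Call the positions $B,2B,\dots$ \emph{main}, and the others \emph{fillers}. Run the randomized machine on the main symbols, and let $\tilde d$ be the curve for tracking $BS$. We claim that $\tilde d=Bd$.

Replacing $T$ by $BT$ shows that $\tilde d\leq Bd$. Conversely, given $\tilde T\leq B\kappa$, put $T=\max\{1,\lfloor\tilde T/B\rfloor\}$. This is a randomized s.t.\ with respect to the main observations, the fillers serving as private randomness. Moreover, $T<S$ implies $\tilde T<BS$, and $B(T-S)^+\leq(\tilde T-BS)^+$. Hence $\tilde d\geq Bd$.

\emph{Extracting coins.} Since $X$ is not a function of $Y$, there is an $x_1$ with
\begin{equation*}
 \theta\defeq\E\,|1-2\Pp(X=x_1|Y)|<1 .
\end{equation*}
Divide the fillers into groups of $s$ consecutive positions. Let each group supply one coin, the parity of the number of occurrences of $x_1$ in it. Given all the observations and the main symbols, the coins are independent. The distance of a coin from a fair one is $\frac12\prod_i|1-2\Pp(X_i=x_1|Y_i)|$, with the product over its group, and this has mean $\theta^s/2$. We can thus couple the $\kappa\nu$ coins with fair coins that are independent of the observations and the main symbols. The probability of any disagreement is at most $\kappa\nu\theta^s$.

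Step $n$ can be carried out by comparing a uniform number with eight cumulative probabilities. Use the $\nu$ coins preceding position $nB$ as the leading binary digits of that number. They settle all comparisons except with probability $8\cdot2^{-\nu}$; resolve the remaining ties in a fixed way. Let $S'$ equal $nB$ if this simulation stops at step $n$, with a forced stop at $B\kappa$.

The s.t.\ $S'$ is non-randomized. Its machine stores the simulated state, one bit about the last main symbol, a running parity, and the status (below, above, or tied) of eight comparisons. The number of states is therefore an absolute constant. Under the coupling, $S'$ and $BS$ share the same observations, and
\begin{equation*}
 \Pp(S'\neq BS)\leq\kappa\big(\nu\theta^s+8\cdot2^{-\nu}\big).
\end{equation*}
Let $\varepsilon=\Delta^2/(2\kappa+3)$. Since $\log(1/\Delta)$ is polynomially bounded, polynomially large $\nu$ and $s$ make the right-hand side at most $\varepsilon$.

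For any tracking rule bounded by $B\kappa$, replacing $BS$ by $S'$ changes the false-alarm probability by at most $\varepsilon$ and the delay by at most $B\kappa\varepsilon$. By \eqref{eq:gap}, the curve $d'$ of $S'$ satisfies
\begin{align*}
 \text{true}\ &\Longrightarrow\ d'(\alpha+\varepsilon)\leq B(\Delta-\Delta^2+\kappa\varepsilon),\\
 \text{false}\ &\Longrightarrow\ d'(\alpha+\varepsilon)\geq B\big(d(\alpha+2\varepsilon)-\kappa\varepsilon\big)\geq B\big(\Delta-(\kappa+2)\varepsilon\big).
\end{align*}
The first bound is strictly smaller than the second, which completes the reduction.\hfill$\square$

\section{Proof of Theorem~\ref{thm:entrance}}
\label{app:entrance}

A first-entrance time is a finite-state s.t.\ whose states are the polynomially many compositions. This gives membership in PSPACE.

Write $X_i=(Y_i,H_i)$, where the hidden letter $H_i$ is uniform on $\{\mathsf a,\mathsf b,\mathsf b',\mathsf r\}$ and independent of $Y_i$. The game of Lemma~\ref{lem:game} will be played on $Z_i=Y_{L+i}$, after an initial phase of length $L$. Thus $\rho=1/4$, and the fees are multiples of $2^{-K}$. By part 2) of that lemma we can write
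\begin{equation*}
 F=C-\sum_jt_j\tau_j ,
\end{equation*}
where $C$ is an integer and the $t_j$ are positive integers. Each \emph{test} $\tau_j$ is either $\prod_{i\in A_j}Z_i$ or one minus this product, for a set $A_j\subset\{1,\dots,K\}$ of size one or two.

\emph{The initial phase.} This phase sorts the surviving paths into classes of prescribed probabilities. Let $e_1,\dots,e_I$ be nonnegative integers, let $m_i=i(K+3)$, and let $L>m_I$ satisfy $L\geq m_I+\max_ie_i$. At a time $n\leq L$, continue exactly when no $\mathsf r$ has occurred and one of the following holds:
\begin{itemize}
\item all hidden letters so far are $\mathsf a$, and $n\leq m_I$;
\item the number of $\mathsf a$'s equals some $m_i$, and, in case $n\leq L-e_i$, no $\mathsf b'$ has occurred.
\end{itemize}
These are conditions on the composition. The hidden sequences that survive time $L$ consist, for some $i$, of $m_i$ letters $\mathsf a$, then $L-e_i-m_i$ letters $\mathsf b$, then $e_i$ letters from $\{\mathsf b,\mathsf b'\}$. They form \emph{class} $i$, which has probability $2^{e_i}4^{-L}$.

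Until time $\kappa\defeq L+K+2$, the number of $\mathsf a$'s in class $i$ stays in $[m_i,m_i+K+2]$. The composition therefore reveals the class, and each class may follow its own rule. Measure probability in units of $4^{-L}$, and call the result \emph{weight}. By binary expansion, any nonnegative integer weight can be assigned to a rule, using one class per nonzero digit.

\emph{The rules.} We use two kinds, both depending only on the composition.
\begin{itemize}
\item \emph{Timer} $n$ stops at time $L+n$.
\item \emph{Reader} $j$ stops at time $L+n$, for $n\leq K+1$, if the number of $\mathsf r$'s differs from $|A_j\cap\{1,\dots,n\}|$. At time $L+K+1$ it also stops if $\tau_j=0$. Otherwise it stops at $\kappa$.
\end{itemize}
A reader that passes all its counting checks has seen $\mathsf r$ exactly at the times $L+i$, $i\in A_j$. The number of symbols $(1,\mathsf r)$ then equals $\sum_{i\in A_j}Z_i$, so $\tau_j$ can indeed be read from the composition. The checks are independent of the observations, and all are passed with probability $3^{K+1-|A_j|}4^{-K-1}$.

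Give reader $j$ the weight $2^K4^{K+1}3^{|A_j|}t_j$. Let $R$ be the total weight of the readers, and put $\Gamma=2^K3^{K+1}$. For $n\leq K$, the weight $R_n$ of readers stopping at time $L+n$ is an integer that does not depend on the observations. The same holds for $R_*=R-\sum_{n\leq K}R_n$. Given the observations, the weight surviving time $L+K+1$ is $\Gamma\sum_jt_j\tau_j=\Gamma(C-F)$.

Let $Q=2R+\Gamma(|C|+1)$. For $1\leq n<K$, give timer $n+1$ the weight $Q-\Gamma\phi_n-R_{n+1}$. Give timer $K+1$ the weight $Q+\Gamma C-R_*$. These are nonnegative integers. Then
\begin{equation}
\label{eq:weights}
\begin{aligned}
 4^L\,\Pp(S=L+n+1|Y^\kappa)&=Q+\Gamma f_n\qquad(1\leq n\leq K),\\
 4^L\,\Pp(S=\kappa|Y^\kappa)&=\Gamma(C-F)\leq R\leq Q/2 .
\end{aligned}
\end{equation}
Summing, and recalling that $\phi_1=0$, the weight $U$ surviving time $L+1$ is a constant with $Q\leq U\leq(K+1)Q$.

Finally, give timer $1$ a single class of weight $2^e$, and set $L=m_I+e$. The number $I$ of classes is polynomial and does not depend on $e$. Put
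\begin{equation*}
 \lambda=4^L/Q,\qquad\delta=\Gamma/Q,\qquad\Delta=\delta\rho^k,\qquad\varepsilon=4^{-L}U .
\end{equation*}
Choose $e$, polynomially large, so that it exceeds all other exponents and
\begin{equation*}
 2^e\geq LQ,\qquad K\varepsilon<\Delta^2/(K+1).
\end{equation*}
The region can now be listed in polynomial time.

\emph{The rewards.} For $n\leq L$ the reward $r_n$ in \eqref{eq:reward} is deterministic and at least $-1$, and $r_L\geq2^e/Q-1\geq L-1$. Hence replacing $T$ by $\max\{T,L+1\}$ never increases $J_\lambda$. By \eqref{eq:weights},
\begin{equation*}
 \delta f_n\leq r_{L+n}\leq\delta f_n+\varepsilon\quad(1\leq n\leq K),\qquad r_{L+K+1}\leq-\tfrac12+\varepsilon<0 .
\end{equation*}
The first $L$ observations are independent of $S$ and of the later observations, so they amount to private randomness.

Take $T_0=L+1$. Then $\lambda\alpha_0=U/Q\in[1,K+1]$ and $\Delta\leq1$. Put $\alpha=\alpha_0-\Delta/\lambda$. If the formula is true, Lemma~\ref{lem:game} gives a $T\geq T_0$ with $J_\lambda(T)\leq J_\lambda(T_0)-\Delta$. By Lemma~\ref{lem:point},
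\begin{equation*}
 d(\alpha)+\lambda\alpha\leq J_\lambda(T_0)-\Delta^2/(K+1).
\end{equation*}
If the formula is false, Lemma~\ref{lem:game} and \eqref{eq:dual} give
\begin{equation*}
 d(\alpha)+\lambda\alpha\geq J_\lambda(T_0)-K\varepsilon>J_\lambda(T_0)-\Delta^2/(K+1).
\end{equation*}
Since $\alpha$ and $J_\lambda(T_0)$ are computable in polynomial time, the reduction is complete.\hfill$\square$

\end{document}
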